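\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{\bf A Short Proof of the Quantitative Stability Criterion for Elliptic Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every eccentricity $e\in[0,1)$, Hu, Ou and Sun gave a bound on a perturbation of the linearized Kepler system under which the antiperiodic Maslov-type index remains equal to two. From it they obtained stable regions for elliptic relative equilibria of the planar $N$-body problem. We give a short proof of their theorem, with the same bound. A single symplectic basis of Kepler solutions yields both the formula for the bound and the unperturbed index. Stability follows because the monodromy matrix $M$ preserves the quadratic form $\langle Jv,Mv\rangle$, which the index conditions force to be definite. No Hill-type formula, action minimization or splitting number is needed. We also recover the applications to the Lagrange, Euler and regular $(1+n)$-gon solutions.
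\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 37J25, 70F10, 53D12

\bigskip
\noindent{\bf Key Words:} elliptic relative equilibrium, linear stability, Maslov-type index, Green kernel, invariant quadratic form

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item A dot is the derivative along a path, usually in the true anomaly $\theta$. We write $\rho=1+e\cos\theta$.
\item On $\mathbb R^{2k}$ put $J=J_{2k}=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$ and $\Omega(v,w)=\langle Jv,w\rangle$. The group preserving $\Omega$ is $\Sp(2k)$, and $\mathbb J=\diag(J_2,\dots,J_2)$.
\item $R(\vartheta)=\exp(\vartheta J_2)$. The symbol $\diamond$ is the symplectic direct sum, and $\approx$ is conjugacy in $\Sp(2k)$.
\item $\tilde N=\diag(1,-1)$, $\cN=\diag(1,-1,-1,1)$ and $\Lambda^\pm=\ker(\cN\mp I)$.
\item For a symmetric matrix $S$, $m^-(S)$ is the number of negative eigenvalues and $\sign S$ is the signature. We use $\tr$ for matrices and $\Tr$ for operators.
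\end{itemize}

\section{Introduction and main results}

Every planar central configuration of $N$ point masses generates solutions of Newton's equations in which the shape is preserved and the bodies describe Kepler ellipses of a common eccentricity $e\in[0,1)$. These are the elliptic relative equilibria (EREs). By the reduction of Meyer and Schmidt \cite{MS05}, the essential part of the variational equation along an ERE is
\begin{equation}\label{ess}
\dot z=JB_{\cR}(\theta)z,\qquad
B_{\cR}=\begin{pmatrix}I&-\mathbb J\\ \mathbb J&I-\cR/\rho\end{pmatrix},\qquad \theta\in[0,2\pi],
\end{equation}
where $\cR$ is a constant symmetric matrix of size $k=2N-4$. With $z=(p,q)$ this reads
\begin{equation}\label{second}
p=\dot q+\mathbb Jq,\qquad \cA_{\cR}\,q:=-\ddot q-2\mathbb J\dot q+\cR q/\rho=0 .
\end{equation}
The monodromy matrix is \emph{spectrally stable} if its spectrum lies on the unit circle, and \emph{linearly stable} if it is also diagonalizable. For $k=2$ it is \emph{elliptic-hyperbolic} if it has one nonreal pair of eigenvalues on the circle and one real pair off it.

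The classical examples are the equilateral solutions of Lagrange and the collinear solutions of Euler. In terms of the usual mass parameters $\beta_L\in(0,9]$ and $\beta_E\in(0,7]$,
\[
\cR_L=\tfrac32I+\tfrac12\sqrt{9-\beta_L}\,\tilde N,\qquad \cR_E=\diag(3+2\beta_E,-\beta_E).
\]
A third example is Maxwell's ring, the regular $(1+n)$-gon with $n$ unit masses around a central mass $m$. We denote its matrix by $\cR(m)$.

Mart\'{\i}nez, Sam\`a and Sim\'o \cite{MSS06} computed the three-body stability diagrams numerically. Index theory was applied to the Lagrange family in \cite{HS10,HLS14}, to the Euler family in \cite{ZL17}, and to the ring in \cite{HLO20}. Hu, Ou and Wang \cite{HOW15,HOW19} extended Krein's trace formula and obtained quantitative stable regions for moderate $e$. Hu, Ou and Sun \cite{HOS25} reached all $e\in[0,1)$ by perturbing the linearized Kepler system
\[
B_{Kep}=B_{\cR_{Kep}},\qquad \cR_{Kep}=\diag(3,0).
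\]
The boundary curves of the three-body diagrams have since been studied in detail in \cite{HWZ26,WZ26,HW26}. Our purpose is to give a simpler proof of the main theorem of \cite{HOS25}.

Let $D(\theta)$ be a continuous path of real symmetric $4\times4$ matrices, possibly depending on $e$, which is reversible:
\begin{equation}\label{rev}
\cN D(\theta)\cN=D(2\pi-\theta).
\end{equation}
Let $\gamma_{\sigma,e}$ be the fundamental solution of
\begin{equation}\label{pert}
\dot z=J(B_{Kep}+\sigma D)z,\qquad \theta\in[0,2\pi].
\end{equation}
The expression $-J\frac{d}{d\theta}-B_{Kep}$ defines three self-adjoint operators in $L^2$, whose domains are the $\mathbb C^4$-valued $W^{1,2}$ functions satisfying
\[
L:\quad z(2\pi)=-z(0)\ \text{ on }[0,2\pi];\qquad\quad
L_\pm:\quad z(0)\in\Lambda^\mp,\ z(\pi)\in\Lambda^\pm\ \text{ on }[0,\pi].
\]
We shall see that they are invertible. As in \cite{HOS25}, set
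\[
f_\pm(e)=\Tr\big((DL_\pm^{-1})^2\big),\qquad f(e)=\max\{f_+(e),f_-(e)\}.
\]
The relative Morse index $\mathcal I(L,L-\sigma D)$ is minus the spectral flow of $L-t\sigma D$, $t\in[0,1]$. The Maslov-type index $i_\omega$ and the nullity $\nu_\omega$ are recalled in Section \ref{s:index}.

\begin{thm}[{\cite[Theorem 1.1]{HOS25}}]\label{main}
The functions $f_\pm$ are given on $[0,1)$ by the explicit integrals \eqref{formula}, and they are smooth in $e$ when $D$ is. Assume that all eigenvalues of $DL^{-1}$ are real. Then $f(e)\ge0$, and for real $\sigma$ with
\[
|\sigma|<\frac1{\sqrt{f(e)}}
\]
we have
\[
\mathcal I(L,L-\sigma D)=0,\qquad i_{-1}(\gamma_{\sigma,e})=2,\qquad \nu_{-1}(\gamma_{\sigma,e})=0 .
\]
If in addition $i_1(\gamma_{\sigma,e})=0$, then $\gamma_{\sigma,e}(2\pi)$ is spectrally stable. Unless $1$ is one of its eigenvalues, it is then linearly stable and
\begin{equation}\label{nf}
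\gamma_{\sigma,e}(2\pi)\approx R(\vartheta_1)\diamond R(\vartheta_2),\qquad \vartheta_1,\vartheta_2\in(\pi,2\pi).
\end{equation}
\end{thm}

The wording differs from that of \cite{HOS25} in three places. We state the symmetry \eqref{rev}, which is used there tacitly. We exclude the eigenvalue $1$, which is incompatible with \eqref{nf}. We assert smoothness of $f_+$ and $f_-$ rather than of their maximum. Remark \ref{needed} shows that the statement is false without any one of these changes.

The proof in \cite{HOS25} imports three substantial results. We replace each by a short direct argument.
\begin{itemize}
\item The traces are evaluated there by the trace formula of \cite{HOW19}, which comes from a Hill-type determinant formula, applied to the normalized Kepler fundamental matrix. We choose a symplectic basis of solutions adapted to the boundary conditions. The Green kernel and the traces can then be read off without inverting any matrix (Lemmas \ref{green} and \ref{basis}).
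\item The Kepler index is quoted there from \cite{HS10}, where it rests on Gordon's minimization theorem \cite{G77}. The same basis shows that the index does not depend on $e$, and at $e=0$ there is a single crossing (Lemma \ref{kepindex}).
\item Stability is deduced there from Long's theory of normal forms and splitting numbers \cite{L02}. We show from the definition of the index that the monodromy matrix preserves a definite quadratic form (Lemma \ref{inertia}).
\end{itemize}
The proof of Theorem \ref{main} quotes only the description of the index by crossing forms and the classical identity \eqref{lidskii} for Hilbert--Schmidt operators.

Several ingredients are due to others. We keep from \cite{HOS25} the reflection splitting and the bound of an eigenvalue by a trace; the latter goes back to Krein (see \cite{HOW15}). The linearized Kepler equations are known in astrodynamics as the Tschauner--Hempel equations \cite{TH65}, and our basis is a recombination of the solutions of Yamanaka and Ankersen \cite{YA02}. Lemma \ref{inertia} is a form of the known formula for the index of a second iterate (compare \cite{L02,GGP08}), which we prove directly. The closest later work we know is that of Hu and Wu \cite[Section 2]{HW26}. They compute the antiperiodic Morse index of the Kepler system without Gordon's theorem, by completing a square, proving positivity of a Dirichlet problem and evaluating two boundary matrices. This concerns the second step above, which here is a by-product of the first.

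The applications in \cite[Theorems 1.2--1.4]{HOS25} follow quickly. Write $f_L$ and $\tilde f$ for the function $f$ belonging, respectively, to
\[
D_L=\diag\Big(0_2,\frac{\tilde N}{2\rho}\Big)\qquad\text{and}\qquad \tilde D=\diag\Big(0_2,\frac{I_2}{\rho}\Big).
\]

\begin{thm}\label{three}
Let $e\in[0,1)$. The condition $0<\beta_L<9-\big(3-1/\sqrt{f_L(e)}\big)^2$ implies that the Lagrange solution is linearly stable. The condition $0<\beta_E<1/\big(2\sqrt{f_L(e)}\big)$ implies that the Euler solution is elliptic-hyperbolic.
\end{thm}

Call a $k\times k$ matrix \emph{Keplerian} if an orthogonal matrix commuting with $\mathbb J$ conjugates it to a direct sum of copies of $\cR_{Kep}$.

\begin{thm}\label{high}
Suppose $\cR_0$ is Keplerian and $\|\cR-\cR_0\|<1/\sqrt{\tilde f(e)}$ in the operator norm. Then \eqref{ess} has $i_{-1}=k$ and $\nu_{-1}=0$. If also $i_1=\nu_1=0$, it is linearly stable.
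\end{thm}

For $\cR=\alpha I_2+\eta\tilde N$ and $\cR_0=\cR_{Kep}$ the norm is $\max\{|3-\alpha-\eta|,|\eta-\alpha|\}$. This is the criterion of \cite{HOS25} for $(\alpha,\eta)$-type systems.

\begin{thm}\label{ring}
Let $n\ge9$, let $m_n$ be given by \eqref{mn}, and put $\cR(\infty)=\lim_{m\to\infty}\cR(m)$. The regular $(1+n)$-gon ERE is linearly stable whenever $m>m_n$ and $\|\cR(m)-\cR(\infty)\|<1/\sqrt{\tilde f(e)}$.
\end{thm}

Section 2 contains three general lemmas and the stability criterion. Section 3 treats the Kepler system and proves Theorem \ref{main}. Section 4 gives the applications. In Section 5 we bound $f_L$ and $\tilde f$ by an elementary function.

\section{Traces, index theory and a stability criterion}

\subsection{Reflection splitting of the antiperiodic problem}

\begin{lem}\label{split}
For every $\sigma\in\mathbb C$, $\ \ker(L-\sigma D)\cong\ker(L_+-\sigma D)\oplus\ker(L_--\sigma D)$.
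\end{lem}

\begin{proof}
Both $B_{Kep}$ and $D$ satisfy \eqref{rev}, and $\cN J=-J\cN$. So the involution $(gz)(\theta)=\cN z(2\pi-\theta)$ acts on the solutions of \eqref{pert}, and it preserves antiperiodicity. By uniqueness for the initial value problem, a solution satisfies $gz=\pm z$ if and only if $z(\pi)\in\Lambda^\pm$. In that case $z(2\pi)=\pm\cN z(0)$, so $z$ is antiperiodic if and only if $z(0)\in\Lambda^\mp$.
\end{proof}

\subsection{Green kernel with Lagrangian boundary conditions}

Let $K$ be an integral operator with a square-integrable matrix kernel, and let $\mu_j$ be its nonzero eigenvalues, counted with algebraic multiplicity. Then $K^2$ is of trace class, and by Lidskii's theorem (see \cite[Chapters 2 and 3]{S05})
\begin{equation}\label{lidskii}
\sum_j\mu_j^2=\Tr(K^2)=\iint\tr\big(K(\theta,s)K(s,\theta)\big)\,ds\,d\theta .
\end{equation}

\begin{lem}\label{green}
Let $B,D$ be continuous paths of real symmetric matrices on $[0,\pi]$. Let $X,Y$ be real $2k\times k$ matrix solutions of $\dot z=JBz$ such that
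\[
X^TJX=Y^TJY=0,\qquad Y^TJX=\kappa I,\quad\kappa\ne0 .
\]
Then $L_0=-J\frac d{d\theta}-B$, with the conditions $z(0)\in\ran X(0)$ and $z(\pi)\in\ran Y(\pi)$, has a Hilbert--Schmidt inverse, and
\[
\Tr\big((DL_0^{-1})^2\big)=\frac2{\kappa^2}\int_0^\pi\!\!\int_0^\theta\tr\big[(Y^TDY)(\theta)\,(X^TDX)(s)\big]\,ds\,d\theta .
\]
\end{lem}

\begin{proof}
Since $(X,Y)^TJ(X,Y)=\kappa J$, we can write $z=Xa+Yb$ with unique functions $a,b$. The boundary conditions say that $b(0)=a(\pi)=0$. The equation $L_0z=h$ becomes $-J(X\dot a+Y\dot b)=h$, which is equivalent to $\kappa\dot a=-Y^Th$ and $\kappa\dot b=X^Th$. Hence $L_0^{-1}$ exists and has the bounded kernel
\[
G(\theta,s)=\frac1\kappa\begin{cases}Y(\theta)X(s)^T,&s<\theta,\\ X(\theta)Y(s)^T,&s>\theta.\end{cases}
\]
Apply \eqref{lidskii} to $K(\theta,s)=D(\theta)G(\theta,s)$. The triangles $s<\theta$ and $s>\theta$ contribute equally.
\end{proof}

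\subsection{Index theory and stability via an invariant quadratic form}\label{s:index}

Let $\omega=\pm1$ and $\Sigma_\omega=\{M\in\Sp(2k):\det(M-\omega I)=0\}$. A $C^1$ path in $\Sp(2k)$ satisfies $\dot\gamma=JB\gamma$ with $B(t)$ symmetric. Its \emph{crossing form} at time $t$ is
\[
\Gamma_\omega(t)[v]=\langle B(t)v,v\rangle,\qquad v\in\ker(\gamma(t)-\omega I).
\]
A crossing of $\Sigma_\omega$ is \emph{regular} if this form is nondegenerate. We use the standard description of the intersection number \cite{RS93}. Among the paths with given ends outside $\Sigma_\omega$, those having only regular crossings are open and dense. Such a path has finitely many crossings, and
\[
[\gamma:\Sigma_\omega]=\sum_t\sign\Gamma_\omega(t).
\]
This number is invariant under homotopies that keep the ends outside $\Sigma_\omega$.

Now let $\gamma:[0,T]\to\Sp(2k)$ start at $I$. For small $\varepsilon>0$ the ends of $\gamma^\varepsilon=\exp(-\varepsilon J)\gamma$ lie outside $\Sigma_1\cup\Sigma_{-1}$, and one defines, as in \cite{L02,HOS25},
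\[
i_1(\gamma)=[\gamma^\varepsilon:\Sigma_1]-k,\qquad i_{-1}(\gamma)=[\gamma^\varepsilon:\Sigma_{-1}],\qquad
\nu_\omega(\gamma)=\dim\ker(\gamma(T)-\omega I).
\]
If $\nu_{-1}(\gamma)=0$, then simply $i_{-1}(\gamma)=[\gamma:\Sigma_{-1}]$.

To $M\in\Sp(2k)$ we attach the symmetric matrix $S_M=\frac12J(M^{-1}-M)$. It satisfies
\begin{equation}\label{S}
\langle S_Mv,v\rangle=\Omega(v,Mv),\qquad \ker S_M=\ker(M-I)\oplus\ker(M+I).
\end{equation}
The first identity shows that $M$ preserves the quadratic form of $S_M$.

\begin{lem}\label{inertia}
For small $\varepsilon>0$, $\ m^-(S_{\gamma^\varepsilon(T)})=k+i_{-1}(\gamma)-i_1(\gamma)$.
\end{lem}

\begin{proof}
Deform $\gamma^\varepsilon$, with fixed ends, to a path $M(t)$ whose crossings of $\Sigma_1$ and $\Sigma_{-1}$ are all regular. Write $\dot M=JBM$ and $S(t)=S_{M(t)}$. By \eqref{S}, a vector in $\ker S(t)$ has the form $v=v_++v_-$ with $M(t)v_\pm=\pm v_\pm$, and
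\[
\langle\dot Sv,v\rangle=\langle Jv,JBMv\rangle=\langle v_++v_-,B(v_+-v_-)\rangle=\Gamma_1(t)[v_+]-\Gamma_{-1}(t)[v_-].
\]
This form on $\ker S(t)$ is nondegenerate, and its eigenvalues are the derivatives of the eigenvalues of $S$ that vanish at $t$. So $m^-(S)$ changes across $t$ by $\sign\Gamma_{-1}(t)-\sign\Gamma_1(t)$. Initially $S(0)=-(\sin\varepsilon)I$ has $m^-=2k$. The final value is therefore $2k+i_{-1}(\gamma)-(i_1(\gamma)+k)$.
\end{proof}

\begin{cor}\label{stable}
If $i_{-1}(\gamma)-i_1(\gamma)=k$, then $\gamma(T)$ is spectrally stable. If also $\nu_1(\gamma)=\nu_{-1}(\gamma)=0$, then $\gamma(T)\approx R(\vartheta_1)\diamond\dots\diamond R(\vartheta_k)$ with all $\vartheta_j\in(\pi,2\pi)$; in particular $\gamma(T)$ is linearly stable.
\end{cor}

\begin{proof}
We first show that any $M$ with $S_M<0$ has this normal form. Since $\Omega(v,Mv)<0$ for $v\neq0$, the matrix $M$ has no real eigenvector. So it has an invariant plane, and by the same inequality $\Omega$ is nondegenerate there. Choose a basis $a,b$ of the plane with $\Omega(a,b)=1$, orthogonal and of equal length for the inner product $-S_M$. As $M$ preserves $\Omega$ and this inner product, it acts in this basis as some $R(\vartheta)$, with $\sin\vartheta=\Omega(a,Ma)<0$. Now repeat the argument on the $\Omega$-orthogonal complement, which is invariant.

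By Lemma \ref{inertia}, $S_{\gamma^\varepsilon(T)}<0$ for all small $\varepsilon>0$. Letting $\varepsilon\to0$, we see that the spectrum of $\gamma(T)$ lies on the unit circle and that $S_{\gamma(T)}\le0$. If both nullities vanish, then $S_{\gamma(T)}<0$ by \eqref{S}.
\end{proof}

\section{Quantitative analysis of the perturbed Kepler system}

\subsection{A symplectic basis of Kepler solutions}

For $\cR=\cR_{Kep}$ and $q=(x,y)$, equation \eqref{second} says that
\begin{equation}\label{kep}
w:=\dot y+2x\ \text{ is constant},\qquad Hx:=\ddot x+(4-3/\rho)x=2w .
\end{equation}
The corresponding phase vector is $z=(\dot x-y,\ w-x,\ x,\ y)$. Let $\tau$ be a primitive of $\rho^{-2}$, and put (cf.\ \cite{YA02})
\begin{equation}\label{uv}
\begin{aligned}
u_1&=(e\rho\sin\theta,\ \rho^2),&\qquad v_1&=3\tau u_1-(2,0),\\
u_2&=(\rho\sin\theta,\ (1+\rho)\cos\theta+e),& v_2&=(\rho\cos\theta,\ -(1+\rho)\sin\theta).
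\end{aligned}
\end{equation}
Let $U_j,V_j$ be the phase vectors of $u_j,v_j$, and form the $4\times2$ matrices $U=(U_1,U_2)$ and $V=(V_1,V_2)$. We write $V_+$ for the choice $\tau(0)=0$ and $V_-$ for the choice $\tau(\pi)=0$.

\begin{lem}\label{basis}
The matrices $U$ and $V$ solve $\dot z=JB_{Kep}z$, and
\begin{gather}
U^TJU=V^TJV=0,\qquad V^TJU=(1-e^2)I,\label{pair}\\
\ran U(0)=\ran U(\pi)=\Lambda^+,\qquad \ran V_+(0)=\ran V_-(\pi)=\Lambda^- .\label{ends}
\end{gather}
\end{lem}

\begin{proof}
For $u_1,u_2,v_1,v_2$ one finds $w=0,0,-1,e$, respectively. The second equation in \eqref{kep} then follows from
\[
H(\rho\sin\theta)=0,\qquad H(\rho\cos\theta)=2e,\qquad H(\tau\rho\sin\theta)=\frac{2\cos\theta}\rho,\qquad H(1)=4-\frac3\rho .
\]
The products in \eqref{pair} do not depend on $\theta$. For $V=V_+$ they are read off from
\[
U(0)=(1+e)\begin{pmatrix}-1&-1\\0&0\\0&0\\1+e&2\end{pmatrix},\qquad
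V_+(0)=\begin{pmatrix}0&0\\1&-1\\-2&1+e\\0&0\end{pmatrix}.
\]
Another choice of $\tau$ adds a multiple of $U_1$ to $V_1$, which does not change them.

At $\theta=0,\pi$ both $u_j$ have $x=w=0$, so $U_j\in\Lambda^+$. If $\tau$ vanishes at one of these points, both $v_j$ have $\dot x=y=0$ there, so $V_j\in\Lambda^-$. This gives \eqref{ends}, since $U$ and $V$ have rank two by \eqref{pair}.
\end{proof}

\begin{lem}\label{kepindex}
For every $e\in[0,1)$ the matrix $\gamma_{0,e}(2\pi)$ is unipotent, $\nu_1(\gamma_{0,e})=3$, and $i_{-1}(\gamma_{0,e})=2$.
\end{lem}

\begin{proof}
The solutions $U_1,U_2,V_2$ are $2\pi$-periodic, and over one period $V_1$ gains a nonzero multiple of $U_1$. This proves the first two claims. In particular $\gamma_{0,e}(2\pi)$ never lies in $\Sigma_{-1}$, so by homotopy invariance we may take $e=0$.

Then $B=B_{Kep}$ is constant, and \eqref{uv} gives
\[
\dot U_1=0,\qquad \dot V_1=3U_1,\qquad \dot U_2=V_2,\qquad \dot V_2=-U_2 .
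\]
Thus $\exp(\theta JB)$ is the direct sum of a shear and a rotation through $\theta$. It meets $\Sigma_{-1}$ only at $\theta=\pi$, where the eigenspace consists of the vectors $z=aU_2(0)+bV_2(0)$. By \eqref{pair} the crossing form is
\[
\langle Bz,z\rangle=\Omega(z,JBz)=\Omega(aU_2+bV_2,\ aV_2-bU_2)=a^2+b^2,
\]
which has signature two.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basis}, we may apply Lemma \ref{green} to $L_+$ with $(X,Y)=(V_+,U)$ and to $L_-$ with $(X,Y)=(U,V_-)$. In both cases $|\kappa|=1-e^2$. Hence $L_\pm$ are invertible, and
\begin{equation}\label{formula}
f_\pm(e)=\frac{2}{(1-e^2)^2}\iint_{\Delta_\pm}\tr\big[(U^TDU)(\theta)\,(V_\pm^TDV_\pm)(s)\big]\,ds\,d\theta ,
\end{equation}
where $\Delta_\pm=\{(\theta,s)\in[0,\pi]^2:\pm(\theta-s)>0\}$. The functions \eqref{uv} are analytic in $e$, so $f_\pm$ are smooth when $D$ is smooth in $e$. The operator $L$ is invertible because $-1$ is not an eigenvalue of $\gamma_{0,e}(2\pi)$.

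A number $\mu\neq0$ is an eigenvalue of $DL^{-1}$ exactly when $L-\mu^{-1}D$ has a kernel, and likewise for $L_\pm$. By Lemma \ref{split}, the nonzero eigenvalues of $DL^{-1}$ are those of $DL_+^{-1}$ together with those of $DL_-^{-1}$. They are real by hypothesis. So \eqref{lidskii} shows that $f(e)\ge0$ and that each of them satisfies $\mu^2\le f(e)$.

Let $|\sigma|\sqrt{f(e)}<1$. It follows that $L-t\sigma D$ has no kernel for any $t\in[0,1]$, so the spectral flow of this path is zero. Equivalently, $\nu_{-1}(\gamma_{t\sigma,e})=0$ for all such $t$. Homotopy invariance and Lemma \ref{kepindex} give $i_{-1}(\gamma_{\sigma,e})=i_{-1}(\gamma_{0,e})=2$. The remaining assertions are Corollary \ref{stable} with $k=2$.
\end{proof}

\begin{rem}\label{needed}
The following examples justify the three changes of wording in Theorem \ref{main}.

(a) Let $D=\chi I_4$, where $\chi\ge0$ is nonzero and supported in $(\pi,2\pi)$. Then \eqref{rev} fails and $f=0$. The operator $\chi^{1/2}L^{-1}\chi^{1/2}$ is compact and self-adjoint, and it is nonzero because the Green kernel jumps across the diagonal. So the eigenvalues of $DL^{-1}$ are real, and $L-\sigma_0D$ has a kernel for some real $\sigma_0$. As $D$ is positive on that kernel, the relative Morse index jumps at $\sigma_0$.

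(b) At $\sigma=0$ we have $i_1=0$ (by \cite{HS10}, or Lemma \ref{pos} below). Yet $\gamma_{0,e}(2\pi)$ has a nontrivial Jordan block at $1$ by Lemma \ref{kepindex}.

(c) Let $D=\diag(0,0,0,\chi)$ be smooth, reversible and independent of $e$, with $\chi\ge0$. Let $\chi|_{[0,\pi]}$ concentrate with mass $1$ at $0$ and mass $2$ at $\pi$. By \eqref{formula}, $f_+/f_-$ tends to $4(1-e)^8/(1+e)^8$. For sufficiently concentrated $\chi$ the analytic function $f_+-f_-$ therefore changes sign in $(0,\frac12)$, and $\max\{f_+,f_-\}$ is not $C^\infty$.
\end{rem}

\section{Applications}

The quadratic form of the operator $\cA_{\cR}$ is
\[
Q_{\cR}(q)=\int_0^{2\pi}\Big(|\dot q+\mathbb Jq|^2-|q|^2+\frac{\langle\cR q,q\rangle}\rho\Big)\,d\theta .
\]
In this section we use the Morse index theorem \cite[p.~172]{L02}: the numbers $i_\omega$ and $\nu_\omega$ of \eqref{ess} equal the Morse index and the nullity of $Q_{\cR}$ on the $W^{1,2}$ functions with $q(2\pi)=\omega q(0)$. We also use a consequence of the min--max principle: a form lying between two nondegenerate forms of the same finite index is nondegenerate and has that index. The next lemma collects known facts \cite{HS10,HLS14,ZL17,HOS25}.

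\begin{lem}\label{pos}
\textup{(i)} $Q_{I}\ge0$ on antiperiodic functions.
\textup{(ii)} $Q_{\cR_{Kep}}\ge0$ on periodic functions.
\textup{(iii)} The eigenvalues of $D_LL^{-1}$ and of $\tilde DL^{-1}$ are real.
\end{lem}

\begin{proof}
(i) Since $\ddot\rho/\rho=1/\rho-1$, integration by parts gives $Q_I(q)=\int|\dot q+\mathbb Jq-(\dot\rho/\rho)q|^2$.

(ii) For $e=0$, the operator acts on the Fourier mode of frequency $j\in\mathbb Z$ by a Hermitian $2\times2$ matrix with trace $2j^2+3$ and determinant $j^2(j^2-1)\ge0$. By Lemma \ref{kepindex} the nullity is $3$ for every $e$, so no eigenvalue crosses zero as $e$ increases.

(iii) A nonzero element of $\ker(L-\sigma D_L)$, $\sigma\in\mathbb C$, gives an antiperiodic solution $q\ne0$ of \eqref{second} with $\cR=\frac32I+\frac{3-\sigma}2\tilde N$. Pairing with $q$ and using (i), we obtain
\[
\frac{\sigma-3}2\int_0^{2\pi}\frac{\langle\tilde Nq,q\rangle}\rho\,d\theta=Q_{\frac32I}(q)>0 .
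\]
Hence $\sigma$ is real. The nonzero eigenvalues of $\tilde DL^{-1}$ are those of the self-adjoint operator $\tilde D^{1/2}L^{-1}\tilde D^{1/2}$.
\end{proof}

\subsection{The Lagrange and Euler solutions}

\begin{proof}[Proof of Theorem \ref{three}]
The matrix $B_{Kep}+\sigma D_L$ equals $B_{\cR}$ with $\cR=\diag(3-\sigma/2,\sigma/2)$.

The Lagrange system is the case $\sigma=3-\sqrt{9-\beta_L}\in(0,3]$, and the hypothesis gives $\sigma<1/\sqrt{f_L(e)}$. We have
\[
Q_{\cR_L}=(1-\tfrac\sigma6)\,Q_{\diag(3,0)}+\tfrac\sigma6\,Q_{\diag(0,3)} .
\]
The two forms on the right are exchanged by $q\mapsto J_2q$, so both are nonnegative on periodic functions by Lemma \ref{pos}(ii). If both vanish at $q$, then $q$ solves both differential equations, and subtracting them gives $q=0$. Thus $Q_{\cR_L}>0$ on periodic functions, that is, $i_1=\nu_1=0$. Theorem \ref{main} gives linear stability.

For the Euler system with $\beta=\beta_E$, Lemma \ref{pos}(i) gives, on antiperiodic functions,
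\[
Q_{\diag(3+\beta,-\beta)}\ \le\ Q_{\cR_E}=(1+\beta)Q_{\cR_{Kep}}-\beta Q_I\ \le\ (1+\beta)Q_{\cR_{Kep}} .
\]
Let $2\beta<1/\sqrt{f_L(e)}$. By Theorem \ref{main} with $\sigma=-2\beta$ and with $\sigma=0$, the outer forms are nondegenerate of index two. So $\nu_{-1}=0$ throughout this range of $\beta$. As in \cite{HOS25}, we conclude by a result of Zhou and Long \cite[Theorems 1.3 and 1.5]{ZL17}: for fixed $e$, the Euler solution is elliptic-hyperbolic for every positive $\beta_E$ below the first value at which $\nu_{-1}\ne0$.
\end{proof}

\subsection{Higher dimensions and the regular $(1+n)$-gon}

\begin{proof}[Proof of Theorem \ref{high}]
With $\zeta=\|\cR-\cR_0\|$ we have $Q_{\cR_0-\zeta I}\le Q_{\cR}\le Q_{\cR_0+\zeta I}$. The outer forms are direct sums of $k/2$ copies of the forms belonging to $B_{Kep}\pm\zeta\tilde D$. By Theorem \ref{main} and Lemma \ref{pos}(iii), they are nondegenerate of index $k$ on antiperiodic functions. Hence so is $Q_{\cR}$. The last assertion follows from Corollary \ref{stable}.
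\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
By the block decomposition in \cite[Theorem 2.3]{HLO20}, $\cR(\infty)$ is the direct sum of $\frac32\left(\begin{smallmatrix}I&\tilde N\\ \tilde N&I\end{smallmatrix}\right)$ and copies of $\cR_{Kep}$. In the coordinates $(q_1+q_2)/\sqrt2$ and $J_2(q_1-q_2)/\sqrt2$, the first block becomes $\cR_{Kep}\oplus\cR_{Kep}$. So $\cR(\infty)$ is Keplerian. By \cite[Theorem 4.8]{HLO20}, $Q_{\cR(m)}$ is positive on periodic functions for all $e\in[0,1)$ when $n\ge9$ and
\begin{equation}\label{mn}
m>m_n:=\max_{2\le l\le n/2}\ \sum_{j=1}^{n-1}\frac{\cos(2\pi j/n)-\cos(2\pi jl/n)}{8\sin^3(\pi j/n)} .
\end{equation}
Thus $i_1=\nu_1=0$, and Theorem \ref{high} applies.
\end{proof}

\section{Appendix}

In \cite{HOS25} the functions $f_L$ and $\tilde f$ are expanded and estimated by computer algebra. We neither use nor verify those expansions. Formula \eqref{formula} gives the following bound by hand.

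\begin{prop}\label{bound}
Let $\delta(e)=(1-e^2)^{5/2}/(52+60e^2)$. Then $2\sqrt{f_L(e)}\le\sqrt{\tilde f(e)}\le1/\delta(e)$ for all $e\in[0,1)$.
\end{prop}

\begin{proof}
Regard \eqref{uv} as column vectors, and put $P=u_1(\theta)v_1(s)^T+u_2(\theta)v_2(s)^T$. For $D=\diag(0_2,C/\rho)$ the integrand of \eqref{formula} is $\tr(P^TCPC)/(\rho(\theta)\rho(s))$. Since $\tr(P^T\tilde NP\tilde N)\le\tr(P^TP)$, we get $4f_L\le\tilde f$.

Put $\kappa=1-e^2$ and $\|q\|^2=\int_0^\pi|q|^2\rho^{-1}d\theta$. From $(\cos\theta+e)^2\le\rho^2$ and $\sin^2\theta\le\rho(1-e\cos\theta)$ we obtain
\[
\frac{|u_1|^2}\rho=\rho\,(1+2e\cos\theta+e^2),\qquad
\frac{|u_2|^2}\rho\le2\rho+2\cos\theta\,(\cos\theta+e),\qquad
\frac{|v_2|^2}\rho\le2+2\sin^2\theta .
\]
Hence $\|u_1\|^2=\pi(1+2e^2)$ and $\|u_2\|^2,\|v_2\|^2\le3\pi$. Also $\|(2,0)\|^2=4\pi\kappa^{-1/2}$, and $|\tau|\le\int_0^\pi\rho^{-2}=\pi\kappa^{-3/2}$ on $[0,\pi]$. Inserting $v_1=3\tau u_1-(2,0)$ splits $P$ into three terms. We apply the triangle inequality in $L^2(\Delta_\pm)$, using for the first term that $|u_1(\theta)||u_1(s)|$ is symmetric in $\theta$ and $s$:
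\[
\kappa\sqrt{\tilde f}\le3\pi\kappa^{-3/2}\|u_1\|^2+\sqrt2\,\big(\|u_1\|\,\|(2,0)\|+\|u_2\|\,\|v_2\|\big).
\]
As $(1+2e^2)\kappa^2\le1$, it follows that $\kappa^{5/2}\sqrt{\tilde f}\le3\pi^2(1+2e^2)+5\sqrt2\,\pi\le52+60e^2$.
\end{proof}

In particular, the Lagrange solution is linearly stable for $0<\beta_L<11\,\delta(e)$, and the Euler solution is elliptic-hyperbolic for $0<\beta_E<\delta(e)$. In the Lagrange case the exponent $5/2$ agrees with the asymptotics of the first degeneracy curve as $e\to1$ found by Hu and Wu \cite[Theorem 1.2]{HW26}.

Finally, at $e=0$ the integrals \eqref{formula} are elementary:
\[
f_L(0)=\tfrac38\pi^4+\tfrac{41}{16}\pi^2,\qquad \tilde f(0)=\tfrac32\pi^4+\tfrac{89}4\pi^2 .
\]
The thresholds in Theorems \ref{three} and \ref{high} are then approximately $0.7469$, $0.0636$ and $0.0523$, which are the values reported in \cite{HOS25}.

\begin{thebibliography}{99}

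\bibitem{GGP08} M. de Gosson, S. de Gosson and P. Piccione, On a product formula for the Conley--Zehnder index of symplectic paths and its applications, \emph{Ann. Global Anal. Geom.} 34 (2008); arXiv:math/0607024.

\bibitem{G77} W. B. Gordon, A minimizing property of Keplerian orbits, \emph{Amer. J. Math.} 99 (1977), 961--971.

\bibitem{HLO20} X. Hu, Y. Long and Y. Ou, Linear stability of the elliptic relative equilibrium with $(1+n)$-gon central configurations in planar $n$-body problem, \emph{Nonlinearity} 33 (2020), 1016--1045.

\bibitem{HLS14} X. Hu, Y. Long and S. Sun, Linear stability of elliptic Lagrangian solutions of the planar three-body problem via index theory, \emph{Arch. Ration. Mech. Anal.} 213 (2014), 993--1045.

\bibitem{HOS25} X. Hu, Y. Ou and J. Sun, Quantitative linear stability analysis of elliptic relative equilibria in the planar $N$-body problem, arXiv:2509.09809 (2025).

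\bibitem{HOW15} X. Hu, Y. Ou and P. Wang, Trace formula for linear Hamiltonian systems with its applications to elliptic Lagrangian solutions, \emph{Arch. Ration. Mech. Anal.} 216 (2015), 313--357.

\bibitem{HOW19} X. Hu, Y. Ou and P. Wang, Hill-type formula for Hamiltonian system with Lagrangian boundary conditions, \emph{J. Differential Equations} 267 (2019); arXiv:1711.09182.

\bibitem{HS10} X. Hu and S. Sun, Morse index and stability of elliptic Lagrangian solutions in the planar three-body problem, \emph{Adv. Math.} 223 (2010), 98--119.

\bibitem{HW26} X. Hu and L. Wu, The linear stability diagram of the elliptic Lagrange triangle, arXiv:2611.40170 (2026).

\bibitem{HWZ26} X. Hu, L. Wu and A. Zhu, Strict separation of antiperiodic degeneracy curves for elliptic Euler and Lagrangian solutions, arXiv:2611.01719 (2026).

\bibitem{L02} Y. Long, \emph{Index Theory for Symplectic Paths with Applications}, Progress in Mathematics 207, Birkh\"auser, Basel, 2002.

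\bibitem{MSS06} R. Mart\'{\i}nez, A. Sam\`a and C. Sim\'o, Stability diagram for 4D linear periodic systems with applications to homographic solutions, \emph{J. Differential Equations} 226 (2006), 619--651.

\bibitem{MS05} K. R. Meyer and D. S. Schmidt, Elliptic relative equilibria in the $N$-body problem, \emph{J. Differential Equations} 214 (2005), 256--298.

\bibitem{RS93} J. Robbin and D. Salamon, The Maslov index for paths, \emph{Topology} 32 (1993), 827--844.

\bibitem{S05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, Providence, 2005.

\bibitem{TH65} J. Tschauner and P. Hempel, Rendezvous zu einem in elliptischer Bahn umlaufenden Ziel, \emph{Astronautica Acta} 11 (1965), 104--109.

\bibitem{WZ26} J. Wang and Q. Zhou, Precise analytic boundaries and positive symplectic paths in the stability diagrams of elliptic relative equilibria, arXiv:2611.21172 (2026).

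\bibitem{YA02} K. Yamanaka and F. Ankersen, New state transition matrix for relative motion on an arbitrary elliptical orbit, \emph{J. Guid. Control Dyn.} 25 (2002), 60--66.

\bibitem{ZL17} Q. Zhou and Y. Long, Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem, \emph{Arch. Ration. Mech. Anal.} 226 (2017), 1249--1301.

\end{thebibliography}

\end{document}
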